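\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Ber}{\mathsf B}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}

\title[Nahm sums]{Nahm sums: asymptotics from Taylor's formula and an elementary counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a real symmetric positive definite matrix $A$ of size $r$, a vector $B\in\R^r$ and a number $C\in\R$. The associated Nahm sum is
\begin{equation}\label{F}
F_{A,B,C}(q)=\sum_{n\in(\Z_{\ge0})^r}\frac{q^{\frac12n^TAn+n^TB+C}}{(q)_{n_1}\cdots(q)_{n_r}},
\end{equation}
where $(a)_n=(a;q)_n=\prod_{0\le k<n}(1-aq^k)$. Nahm \cite{Nahm} asked which rational triples make this series modular, and proposed a criterion involving the equations
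\begin{equation}\label{ne}
1-Q_j=\prod_{k=1}^rQ_k^{A_{jk}},\qquad j=1,\dots,r.
\end{equation}
The basic tool for this question is the complete asymptotic expansion of $F_{A,B,C}(e^{-\e})$ as $\e\searrow0$, which was sketched by Zagier \cite{Zagier} and proved for all $r$ by Vlasenko and Zwegers \cite[Theorem 2.3]{VZ}. We give a simpler proof of their theorem, including their formulas for all the coefficients (Theorem~\ref{main}).

The proof in \cite{VZ} applies Laplace's method to the sum. It bounds the tails, restricts $n$ to a window of width $\e^\lambda$ with $-\frac23<\lambda<-\frac12$, expands the summand uniformly in this window, and passes to an integral by Poisson summation. The extensions to roots of unity in \cite{GZ,Mizuno} take the same route. Here the sum is never truncated or approximated. We write it exactly as an integral against a fixed Gaussian measure. The integrand is bounded and smooth in $\sqrt\e$, so the expansion is a Taylor series, obtained by differentiating under the integral sign. A computation in one variable, in which $A$ plays no role, then puts the coefficients in the form given in \cite{VZ}.

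The integral itself is not new. Up to a change of contour, Terhoeven \cite{Terhoeven}, following Meinardus \cite{Meinardus}, derives it from Cauchy's theorem and Jacobi's inversion formula and applies the saddle point approximation to it; see also \cite{Zagier}. Our point is that positivity and smoothness make a saddle point analysis unnecessary. Lemma~\ref{coef} uses the classical method of proving local limit theorems. A closely related identity of formal series is proved in \cite{GSW} by $q$-difference equations.

Vlasenko and Zwegers also disproved Nahm's criterion. In the last section we modify one of their examples so that the disproof no longer needs the Rogers--Ramanujan identities.

\section{Asymptotic computations}

In this section $q=e^{-\e}$ and $\e=h^2$ with $h$ real. The method combines Euler's identity
\begin{equation}\label{euler}
\sum_{n\ge0}\frac{w^n}{(q)_n}=\frac1{(w)_\infty}=\exp\sum_{k\ge1}\frac{w^k}{k(1-q^k)}\qquad(|w|<1)
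\end{equation}
with the formula
\begin{equation}\label{gauss}
e^{-\frac12t^TAt}=\int_{\R^r}e^{-iy^Tt}\,d\mu(y)\qquad(t\in\R^r),
\end{equation}
where $\mu$ is the centred Gaussian probability measure with covariance matrix $A$. Formula \eqref{gauss} makes the exponent in \eqref{F} linear in $n$, and then \eqref{euler} performs the summation. Before doing this we centre the quadratic form at the following point.

\begin{lemma}\label{Q}
The system \eqref{ne} has exactly one solution in $(0,1)^r$. If $A$ is rational, this solution is algebraic.
\end{lemma}

\begin{proof}
For the first claim we repeat the convexity argument of \cite{VZ}. Write $\Li_m(w)=\sum_{k\ge1}w^k/k^m$ and consider $V(x)=\frac12x^TAx+\sum_j\Li_2(e^{-x_j})$ on $[0,\infty)^r$. Since $\partial_jV=(Ax)_j+\log(1-e^{-x_j})$, the solutions $Q_j=e^{-x_j}$ correspond to the interior critical points. The function $V$ is continuous and tends to infinity with $|x|$, so it has a minimum. This minimum is interior because $\partial_jV\to-\infty$ as $x_j\searrow0$. There is no other critical point, because the Hessian
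\[
\widetilde A=A+\diag(\xi_1,\dots,\xi_r),\qquad \xi_j=\frac{Q_j}{1-Q_j},
\]
is positive definite throughout the interior.

If $dA$ is integral for an integer $d\ge1$, then \eqref{ne} is a system of Laurent polynomial equations over $\Q$ in the variables $Q_j^{1/d}$. At our solution its Jacobian matrix is $\widetilde A$ up to invertible diagonal factors. The solution is therefore isolated among the complex solutions, hence algebraic.
\end{proof}

From now on $Q_j$, $x_j$, $\xi_j$ and $\widetilde A$ refer to this solution. The next lemma says that the exponent in \eqref{euler} is smooth at $h=0$ once its polar part is removed. The Bernoulli polynomials are defined by $ue^{Xu}/(e^u-1)=\sum_p\Ber_p(X)u^p/p!$.

\begin{lemma}\label{smooth}
Let $0<w<1$, $b\in\R$ and $s\in\Co$. There is an $h_0>0$, depending only on $w$, $b$ and $\operatorname{Re}s$, such that
\[
R_{w,b}(s,h)=\sum_{k\ge1}\frac{(wq^be^{hs})^k}{k(1-q^k)}-\frac{\Li_2(w)}{h^2}-\frac{s\Li_1(w)}h
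\]
extends to a smooth function of $h\in(-h_0,h_0)$. For each $m\ge0$ we have $\partial_h^mR_{w,b}=O\bigl((1+|s|)^{m+2}\bigr)$, uniformly in $h$ and $\operatorname{Im}s$. The Taylor series at $h=0$ is
\begin{equation}\label{taylor}
\Bigl(\frac12-b\Bigr)\Li_1(w)+\sum_{p\ge2}\frac1{p!}\,\Ber_p\Bigl(\frac sh+1-b\Bigr)\Li_{2-p}(w)\,h^{2p-2}.
\end{equation}
\end{lemma}

Note that the $p$th term of \eqref{taylor} is a polynomial in $s$ and $h$ divisible by $h^{p-2}$.

\begin{proof}
Choose $h_0\le1$ so that $|wq^be^{hs}|\le\sqrt w$ for $|h|\le h_0$. The sum over $k$ equals $S(h)/h^2$, where
\[
S(h)=\sum_{k\ge1}\frac{w^k}{k^2}\,e^{k(hs-bh^2)}\,\frac{kh^2}{1-e^{-kh^2}}.
\]
The function $u/(1-e^{-u})$ is smooth on $\R$, and it and each of its derivatives are $O(1+|u|)$. So the $m$th derivative of the $k$th term is $O\bigl(k^mw^{k/2}(1+|s|)^m\bigr)$. Thus $S$ can be differentiated termwise any number of times, and $S^{(m)}=O\bigl((1+|s|)^m\bigr)$. By the definition of $\Ber_p$, with $u=kh^2$, the Taylor series of $S$ is
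\[
\sum_{p\ge0}\frac1{p!}\,\Ber_p\Bigl(\frac sh+1-b\Bigr)\Li_{2-p}(w)\,h^{2p}=\Li_2(w)+s\Li_1(w)\,h+\cdots.
\]
All the claims now follow from
\[
R_{w,b}(s,h)=\frac{S(h)-S(0)-hS'(0)}{h^2}=\int_0^1(1-v)\,S''(vh)\,dv.\qedhere
\]
\end{proof}

For numbers $Q\in(0,1)$ and $b\in\R$ put $z=1-Q$, $\xi=Q/z$ and $x=-\log Q=\Li_1(z)$. For $n\ge0$ and $y\in\R$ let
\[
t_n=\frac xh-hn,\qquad u_n=e^{-\Li_2(z)/\e}\,\frac{z^nq^{bn}}{(q)_n},\qquad
\phi(y,h)=\sum_{n\ge0}u_n\,e^{-iyt_n}.
\]
By \eqref{euler} we have $\phi(y,h)=\exp R_{z,b}(iy,h)$, so $\phi$ is smooth in $h$ on an interval $|h|<h_0$ independent of $y$. The positivity of the $u_n$, the chain rule and Lemma~\ref{smooth} give, on this interval and for all $y\in\R$,
\begin{equation}\label{bound}
|\phi(y,h)|\le\phi(0,h)=O(1),\qquad
\partial_h^N\phi(y,h)=O\bigl((1+|y|)^{3N}\,|\phi(y,h)|\bigr).
\end{equation}

We write $\phi_j$ for the function $\phi$ belonging to $(Q,b)=(Q_j,B_j)$. We also use the Rogers dilogarithm $L(w)=\Li_2(w)+\frac12\log w\log(1-w)$. It is positive on $(0,1)$ and satisfies $L(w)+L(1-w)=L(1)=\pi^2/6$.

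\begin{lemma}\label{integral}
With $\alpha=\sum_jL(1-Q_j)$ we have
\begin{equation}\label{exact}
F_{A,B,C}(q)\,e^{-\alpha/\e}=e^{-Ch^2}\int_{\R^r}\prod_{j=1}^r\phi_j(y_j,h)\,d\mu(y).
\end{equation}
The right-hand side is a smooth even function of $h$ near $0$, and its derivatives can be taken under the integral sign.
\end{lemma}

\begin{proof}
For $n\in\Z^r$ let $t$ be the vector with entries $x_j/h-hn_j$. Equations \eqref{ne} say that $(Ax)_j=-\log(1-Q_j)$, so expanding $t^TAt$ gives
\[
q^{\frac12n^TAn}=e^{-\frac12t^TAt}\,\prod_j(1-Q_j)^{n_j}\exp\frac{\log Q_j\log(1-Q_j)}{2\e}.
\]
Insert this in \eqref{F} and apply \eqref{gauss}. The resulting series converges absolutely and uniformly in $y$, so we may sum under the integral, and we obtain \eqref{exact}.

By \eqref{bound}, each $h$-derivative of the integrand is bounded by a polynomial in $|y|$ independent of $h$, and such a polynomial is $\mu$-integrable. This justifies the differentiation. The integral is even because $\phi_j(-y,-h)=\phi_j(y,h)$ and $\mu$ is symmetric.
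\end{proof}

By Taylor's formula, we have already proved that $F_{A,B,C}(e^{-\e})e^{-\alpha/\e}$ has a complete asymptotic expansion in powers of $\e$. Its coefficients are explicit Gaussian integrals: if $\sum_pf_p(y)h^p$ is the Taylor series of $\phi(y,h)$, then \eqref{taylor} gives each $f_p$ as a polynomial times $f_0(y)=Q^{b-1/2}e^{-y^2/(2\xi)}$.

It remains to rewrite these integrals in the form used in \cite{VZ}. As there, define $D_0=1$ and $D_1,D_2,\ldots\in\Q[b,\xi,t]$ by the formal identity
\begin{equation}\label{Dp}
\sum_{p\ge0}D_p(b,\xi,t)\,h^p=\exp\Bigl[\Bigl(b+\frac\xi2\Bigr)th-\sum_{p\ge3}\frac1{p!}\,\Ber_p\Bigl(\frac th\Bigr)\Li_{2-p}(Q)\,h^{2p-2}\Bigr].
\end{equation}
They are polynomials in $\xi$ because $\Li_0(Q)=\xi$ and $Q\frac d{dQ}=(\xi^2+\xi)\frac d{d\xi}$. Define functions $g_p$ by
\begin{equation}\label{gp}
\sum_{p\ge0}g_p(t)\,h^p=\frac{Q^b}{\sqrt{2\pi z}}\,\exp\Bigl(-\frac{\xi t^2}2-\frac{2\xi+1}{24}\,h^2\Bigr)\sum_{p\ge0}D_p(b,\xi,t)\,h^p.
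\end{equation}

\begin{lemma}\label{coef}
For every $p\ge0$ we have $f_p(y)=\int_\R g_p(t)\,e^{-iyt}\,dt$.
\end{lemma}

\begin{proof}
Fix $t\in\R$. For $n\ge1$ let $h$ be the positive root of $nh^2+th=x$. Then $t_n=t$, and $h\to0$ as $n\to\infty$. The formula for the coefficients of a Fourier series gives
\begin{equation}\label{fc}
\frac{u_n}h=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}\phi(y,h)\,e^{iyt}\,dy.
\end{equation}
We expand both sides along this sequence of values of $h$.

On the left, $q^n=Qe^{ht}$ and $1/(q)_n=(Qqe^{ht})_\infty/(q)_\infty$. The definition of $R_{Q,1}$ and the relation $L(Q)+L(z)=\pi^2/6$ turn this into
\[
u_n=Q^b\,e^{bth-R_{Q,1}(t,h)}\cdot\frac{e^{-\pi^2/(6\e)}}{(q)_\infty}.
\]
By the transformation law of Dedekind's eta function, the last factor equals $(2\pi)^{-1/2}h\,e^{-h^2/24}(1+O(h^N))$ for every $N$. By \eqref{taylor}, the Taylor series of $bth-R_{Q,1}(t,h)$ is $-\frac12\log z-\frac12\xi t^2-\frac1{12}\xi h^2$ plus the bracket in \eqref{Dp}. Hence $u_n/h\sim\sum_pg_p(t)h^p$.

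On the right, for $0<h<h_0$ and $|y|\le\pi/h$, the term $k=1$ alone gives
\[
\log\frac{|\phi(y,h)|}{\phi(0,h)}=-\sum_{k\ge1}\frac{(zq^b)^k(1-\cos khy)}{k(1-q^k)}\le-zq^b\,\frac{1-\cos hy}{h^2}\le-cy^2
\]
with a constant $c>0$. The condition $|y|\le\pi/h$ persists when $h$ decreases, so Taylor's formula and \eqref{bound} show that in this range
\[
\phi(y,h)=\sum_{p<N}f_p(y)\,h^p+O\bigl(h^N(1+|y|)^{3N}e^{-cy^2}\bigr).
\]
As each $f_p$ has Gaussian decay, the right-hand side of \eqref{fc} has the expansion $\sum_p\frac{h^p}{2\pi}\int_\R f_p(y)e^{iyt}dy$.

Comparing coefficients, we get $g_p(t)=\frac1{2\pi}\int_\R f_p(y)e^{iyt}dy$ for every $t$, and Fourier inversion gives the lemma.
\end{proof}

\begin{theorem}[Vlasenko and Zwegers \cite{VZ}]\label{main}
Let $(Q_1,\dots,Q_r)$ be the solution of \eqref{ne} in $(0,1)^r$, and put $\xi_j=Q_j/(1-Q_j)$ and $\widetilde A=A+\diag(\xi_1,\dots,\xi_r)$. Then, to all orders as $\e\searrow0$,
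\[
F_{A,B,C}(e^{-\e})\,e^{-\alpha/\e}\sim\beta\,e^{-\gamma\e}\Bigl(1+\sum_{p\ge1}c_p\,\e^p\Bigr),
\]
where
\begin{gather*}
\alpha=\sum_j\bigl(L(1)-L(Q_j)\bigr)>0,\qquad
\beta=(\det\widetilde A)^{-1/2}\prod_j\frac{Q_j^{B_j}}{\sqrt{1-Q_j}},\\
\gamma=C+\frac1{24}\sum_j\frac{1+Q_j}{1-Q_j},\qquad
c_p=\frac{(\det\widetilde A)^{1/2}}{(2\pi)^{r/2}}\int_{\R^r}C_{2p}(B,\xi,t)\,e^{-\frac12t^T\widetilde At}\,dt,\\
C_p(B,\xi,t)=\sum_{p_1+\dots+p_r=p}\ \prod_{j=1}^rD_{p_j}(B_j,\xi_j,t_j).
\end{gather*}
If $A$, $B$ and $C$ are rational, then $\beta$, $\gamma$ and all the $c_p$ are algebraic.
\end{theorem}

\begin{proof}
By Lemma~\ref{integral}, the expansion is the Taylor series of the right-hand side of \eqref{exact}, and this series can be computed under the integral. Let $f_{j,p}$ and $g_{j,p}$ be the functions $f_p$ and $g_p$ belonging to $(Q_j,B_j)$. Lemma~\ref{coef} and \eqref{gauss} give
\[
\int_{\R^r}\prod_jf_{j,p_j}(y_j)\,d\mu(y)=\int_{\R^r}\prod_jg_{j,p_j}(t_j)\,e^{-\frac12t^TAt}\,dt.
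\]
Substituting \eqref{gp} and $2\xi_j+1=(1+Q_j)/(1-Q_j)$, we find that the Taylor series is
\[
\beta\,e^{-\gamma h^2}\sum_{p\ge0}h^p\,\frac{(\det\widetilde A)^{1/2}}{(2\pi)^{r/2}}\int_{\R^r}C_p(B,\xi,t)\,e^{-\frac12t^T\widetilde At}\,dt.
\]
The term $p=0$ of the sum is $1$, and the odd terms vanish because \eqref{exact} is even in $h$. This is the stated expansion.

The moments of a centred Gaussian measure are polynomials over $\Q$ in its covariances. So $c_p$ is a polynomial over $\Q$ in the entries of $B$, $\xi$ and $\widetilde A^{-1}$, and the last assertion follows from Lemma~\ref{Q}.
\end{proof}

\section{A counterexample to Nahm's conjecture}

For rational $A$, Nahm's conjecture as stated in \cite[Conjecture 4.1]{VZ} says that $F_{A,B,C}$ is a modular function for some rational $B$ and $C$ if and only if $[Q_1]+\dots+[Q_r]$ is torsion in the Bloch group for every solution of \eqref{ne}. The counterexamples in \cite{VZ} owe their modularity to identities of Rogers--Ramanujan type. Adding one row and one column to the integral example given there removes this dependence.

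We use the following standard properties of the Bloch--Wigner function $D(w)=\operatorname{Im}\Li_2(w)+\arg(1-w)\log|w|$, see \cite{Zagier}. It defines a homomorphism from the Bloch group of any subfield of $\Co$ to $\R$, so it vanishes on torsion elements. It is positive in the upper half-plane, and
\begin{equation}\label{D}
D\Bigl(\frac1{1-w}\Bigr)=D(w),\qquad D(w^2)=2D(w)+2D(-w).
\end{equation}
Below, $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}(q)_\infty$.

\begin{theorem}\label{counter}
Let
\[
A=\begin{pmatrix}3&1&1&0&1\\1&3&0&1&1\\1&0&1&0&0\\0&1&0&1&0\\1&1&0&0&1\end{pmatrix},\qquad
B=\frac12\begin{pmatrix}1\\-1\\1\\1\\1\end{pmatrix},\qquad C=\frac1{12}.
\]
Then $A$ is positive definite and $F_{A,B,C}(q)=\eta(2\tau)^5/\bigl(\eta(\tau)^4\eta(4\tau)\bigr)$ is a modular function, but \eqref{ne} has a solution whose class in the Bloch group is not torsion.
\end{theorem}

\begin{proof}
The matrix is positive definite because
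\[
n^TAn=n_1^2+n_2^2+(n_1+n_3)^2+(n_2+n_4)^2+(n_1+n_2+n_5)^2.
\]
Euler's identity $\sum_{k\ge0}q^{k^2/2}w^k/(q)_k=(-wq^{1/2})_\infty$ has two consequences, which underlie Theorems 4.3 and 4.2 of \cite{VZ}:
\[
\sum_{k\ge0}\frac{q^{k(k+1)/2+mk}}{(q)_k}=\frac{(-q)_\infty}{(-q)_m},\qquad
\sum_{n_1+n_2=m}\frac{q^{n_1^2+n_2^2+(n_1-n_2)/2}}{(q^2;q^2)_{n_1}(q^2;q^2)_{n_2}}=\frac{q^{m^2/2}}{(q)_m}.
\]
The first is the case $w=q^{m+1/2}$. The second compares the coefficients of $w^m$ in $(-wq^{3/2};q^2)_\infty(-wq^{1/2};q^2)_\infty=(-wq^{1/2})_\infty$. We sum over $n_3$, $n_4$ and $n_5$ by the first formula, and then over $n_1+n_2=m$ by the second. Since $(q)_m(-q)_m=(q^2;q^2)_m$, this gives
\[
F_{A,B,C}(q)=q^{1/12}(-q)_\infty^3\sum_{m\ge0}\frac{q^{m^2}}{(q^2;q^2)_m}=q^{1/12}(-q)_\infty^3\,(-q;q^2)_\infty,
\]
where the last step is Euler's identity again. This is the stated eta quotient.

If we substitute
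\[
(Q_1,\dots,Q_5)=\Bigl(u,\,-u,\,\frac1{1+u},\,\frac1{1-u},\,\frac1{1-u^2}\Bigr)
\]
in \eqref{ne}, the last three equations hold identically and the first two both become $(1-u^2)^2=-u^4$. This is satisfied when $u^2=(1+i)/2$, and then \eqref{D} gives
\[
\sum_jD(Q_j)=2D(u)+2D(-u)+D(u^2)=2D\Bigl(\frac{1+i}2\Bigr)>0.\qedhere
\]
\end{proof}

Without the variable $n_5$, the same computation ends at the Rogers--Ramanujan series $\sum_mq^{m^2}/(q)_m$ and recovers the example of rank four in \cite{VZ}. The second summation formula alone leads to the same series and to their example $\bigl(\begin{smallmatrix}3/2&1/2\\1/2&3/2\end{smallmatrix}\bigr)$. So the more elementary proof comes at the price of a higher rank.

\begin{thebibliography}{9}

\bibitem{GSW} S. Garoufalidis, M. Storzer and C. Wheeler, \emph{Perturbative invariants of cusped hyperbolic 3-manifolds}, arXiv:2305.14884.

\bibitem{GZ} S. Garoufalidis and D. Zagier, \emph{Asymptotics of Nahm sums at roots of unity}, Ramanujan J. \textbf{55} (2021), 219--238.

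\bibitem{Meinardus} G. Meinardus, \emph{\"Uber Partitionen mit Differenzenbedingungen}, Math. Z. \textbf{61} (1954), 289--302.

\bibitem{Mizuno} Y. Mizuno, \emph{Remarks on Nahm sums for symmetrizable matrices}, arXiv:2305.02267.

\bibitem{Nahm} W. Nahm, \emph{Conformal field theory and torsion elements of the Bloch group}, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 67--132.

\bibitem{Terhoeven} M. Terhoeven, \emph{Dilogarithm identities, fusion rules and structure constants of CFTs}, arXiv:hep-th/9307056.

\bibitem{VZ} M. Vlasenko and S. Zwegers, \emph{Nahm's conjecture: asymptotic computations and counterexamples}, Commun. Number Theory Phys. \textbf{5} (2011), 617--642. Statements are numbered as in arXiv:1104.4008.

\bibitem{Zagier} D. Zagier, \emph{The dilogarithm function}, in: Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.

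\end{thebibliography}

\end{document}
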